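\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\PG}{\mathrm{PG}}

\begin{document}
\title{\bf\Large Tur\'{a}n densities of projective planes and Steiner systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A projective plane $\Pi$ of order $q$ is a $(q+1)$-uniform hypergraph. Its Tur\'an density $\pi(\Pi)$ is known only for $q=2$, the Fano plane. For large $q$, earlier bounds place $1-\pi(\Pi)$ between $q^{-2}$ and $(\log q)^2/q$, up to constant factors. We determine the exponent: every projective plane of order $q\ge 3$ satisfies
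\[
\frac{c}{q(\log q)^3}\le 1-\pi(\Pi)\le \frac{C\log\log q}{q}.
\]
More generally, for fixed $t$, every Steiner system $S(t,r,N)$ of degree $\Delta$ has Tur\'an density $1-\Delta^{-1+o(1)}$, uniformly in the edge size $r$. The same holds in the $\ell_p$-norm for each fixed $p$.

The main ingredient is a local lemma for permutation-invariant events, which replaces the factor $r$ lost by the Lov\'asz Local Lemma with a polylogarithmic one. It shows that every linear hypergraph $F$ with maximum degree $\Delta$, of any uniformity, has $\pi(F)\le 1-c/(\Delta\log^3 v(F))$ for an absolute constant $c>0$.
\end{abstract}

\section{Introduction}\label{SEC:Intro}

Let $r\ge 2$ be an integer. An \emph{$r$-graph} $\mathcal H$ is a family of $r$-element subsets, called edges, of a finite set $V(\mathcal H)$. We write $v(\mathcal H)$ and $|\mathcal H|$ for the numbers of vertices and edges, and $\Delta(\mathcal H)$ for the largest number of edges through one vertex. We call $\mathcal H$ \emph{linear} if any two edges share at most one vertex. For an $(r-1)$-set $T$ of vertices, let $d_{\mathcal H}(T)$ count the edges containing $T$. For a real number $p\ge1$, the \emph{$\ell_p$-norm} of $\mathcal H$ is $\norm{\mathcal H}_p\coloneqq\sum_T d_{\mathcal H}(T)^p$.

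Fix an $r$-graph $F$. Let $\mathrm{ex}(n,F)$ and $\mathrm{ex}_{\ell_p}(n,F)$ be the maxima of $|\mathcal H|$ and $\norm{\mathcal H}_p$ over all $n$-vertex $r$-graphs $\mathcal H$ with no copy of $F$. The \emph{Tur\'an density} of $F$ and its $\ell_p$-norm version (see~\cite{BCL22b,CILLP24}) are
\[
\pi(F)\coloneqq\lim_{n\to\infty}\frac{\mathrm{ex}(n,F)}{\binom nr}
\qquad\text{and}\qquad
\pi_{\ell_p}(F)\coloneqq\lim_{n\to\infty}\frac{\mathrm{ex}_{\ell_p}(n,F)}{n^{r-1+p}}.
\]

Few Tur\'an densities are known when $r\ge3$; see the survey~\cite{Kee11}. One of them belongs to the Fano plane. De Caen--F\"uredi~\cite{DCF00} proved the conjecture of S\'os~\cite{Sos76} that its density is $3/4$, and exact results followed in~\cite{FS05,KS05,BR19}. Hou--Liu--Zhang~\cite{HLZ25} solved the corresponding problem in the $\ell_2$-norm, which had been posed by Balogh--Clemen--Lidick\'y~\cite{BCL22a}.

This paper is about the planes of larger order. We view a projective plane of order $q$ as the $(q+1)$-graph of its lines, and likewise for the projective geometry $\PG(d,q)$. Keevash~\cite{Kee05} began the study of their Tur\'an densities and proved that
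\begin{align}\label{equ:Keevash}
\prod_{i=1}^{q}\Big(1-\frac{i}{q+q^2+\dots+q^d}\Big)\le\pi(\PG(d,q))\le 1-\binom{q^d}{q}^{-1}.
\end{align}
For $d=2$ the left-hand side tends to $e^{-1/2}$. Zhang--Ge~\cite{ZG20} improved it using blocking sets. Optimizing the parameter in their Corollary~1.3 gives $\pi(\PG(2,q))\ge 1-O((\log q)^2/q)$.

In the other direction, the best known bounds for planes have the form $1-\Theta(q^{-2})$. One follows from the Lov\'asz Local Lemma. Another is Sidorenko's inequality $\pi(F)\le 1-1/(|F|-1)$~\cite{Sid89}. A third is the recent bound $\pi(\PG(2,q))\le (q/(q+1))^{1/q}$ of Dash--Majumder~\cite{DM26}. We improve both sides and close the gap in the exponent.

\begin{theorem}\label{THM:planes}
There are absolute constants $c,C>0$ such that every projective plane $\Pi$ of order $q\ge3$ satisfies
\[
1-\frac{C\log\log q}{q}\le\pi(\Pi)\le 1-\frac{c}{q(\log q)^3}.
\]
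\end{theorem}

The upper bound uses no geometry. By the Erd\H os--Stone theorem and greedy coloring, a graph with maximum degree $\Delta$ has Tur\'an density at most $1-1/\Delta$. For $r$-graphs, the Local Lemma gives $1-1/(4r\Delta)$. The next theorem replaces the factor $r$ with a polylogarithmic one whenever the edges have small intersections.

\begin{theorem}\label{THM:general}
Let $r\ge2$ and $k\ge1$. Let $F$ be an $r$-graph with maximum degree $\Delta\ge1$ in which any two edges share at most $k$ vertices, and put $L\coloneqq\log(v(F)+|F|)$. Then
\[
\pi(F)\le 1-\frac{1}{2\cdot10^5\,\Delta L^2(k+L)}.
\]
In particular, every linear $F$ satisfies $\pi(F)\le 1-c/(\Delta\log^3v(F))$ for an absolute constant $c>0$.
\end{theorem}

For $2\le t\le r<N$, a \emph{Steiner system} $S(t,r,N)$ is an $r$-graph on $N$ vertices in which each $t$-set lies in exactly one edge. All its vertices have degree $\Delta=\binom{N-1}{t-1}/\binom{r-1}{t-1}$. Examples include projective and affine geometries, unitals and inversive planes. Theorem~\ref{THM:general} is sharp up to logarithms for all of them.

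\begin{theorem}\label{THM:Steiner}
For every $t\ge2$ there are constants $c_t,C_t,N_t>0$ with the following property. If $\mathcal S$ is a Steiner system $S(t,r,N)$ of degree $\Delta$ with $N\ge N_t$, then for every real $p\ge1$,
\[
\frac{c_t}{\Delta(\log\Delta)^3}\le 1-\pi(\mathcal S)\le 1-(r-1)!\,\pi_{\ell_p}(\mathcal S)\le\frac{C_t\,p\log\log\Delta}{\Delta}.
\]
\end{theorem}

The point of Theorem~\ref{THM:Steiner} is that the constants do not depend on $r$. For fixed $r$, the Local Lemma and a standard partite construction already give the order $1/\Delta$. For a projective plane, however, $r=\Delta$. Theorem~\ref{THM:Steiner} also gives $1-\pi(\PG(d,q))=q^{1-d+o(1)}$ for each fixed $d\ge2$. For comparison, the Local Lemma gives a gap of order $q^{-d}$, and the construction in~\eqref{equ:Keevash} has a gap of order $q^{2-d}$.

Our proof has two ingredients. The first is a local lemma for events that are invariant under permutations of their variables (Theorem~\ref{THM:symmetric-LLL}). We choose the variables one at a time. Symmetry implies that a single choice changes the conditional probability of an event very little while many of its variables remain free. A suitably biased choice then controls many sums of conditional probabilities at once. When only a few variables remain in each event, the ordinary Local Lemma finishes the proof.

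Potentials built from conditional probabilities go back to Erd\H os--Selfridge~\cite{ES73}. Exponential potentials and biased choices are familiar from online discrepancy~\cite{Spe77,ALS21}, and leaving some variables for a final application of the Local Lemma is an idea of Beck~\cite{Bec91}. Chen--Hou--Liu~\cite{CHL26} recently combined a potential for partial embeddings with the Local Lemma to improve Sidorenko's inequality for fixed $r$.

The second ingredient is a construction with two layers. One layer adapts the idea of Zhang--Ge~\cite{ZG20} and forces half of the edges of any copy of $\mathcal S$ to be atypical. The other is random, and it is cheap because it restricts only atypical edges.

Section~\ref{SEC:Prelim} collects our tools and states the new local lemma. The construction is in Section~\ref{SEC:Construction}, and Section~\ref{SEC:Main-proofs} derives the three theorems above. We prove the local lemma in Section~\ref{SEC:LLL} and close with open problems in Section~\ref{SEC:Remarks}. All logarithms are natural unless a base is shown.

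\section{Preliminaries}\label{SEC:Prelim}

Throughout, $(\Omega,\mu)$ is a finite probability space in which every point has positive measure, and powers of $\Omega$ carry the product measure. A subset of $\Omega^r$, or a function on $\Omega^r$, is \emph{symmetric} if it is invariant under all permutations of the coordinates. For a real number $x$, put $x^+\coloneqq\max\{x,0\}$ and $x^-\coloneqq\max\{-x,0\}$.

\subsection{Probabilistic tools}

We use the following Chernoff bounds.

\begin{fact}\label{FACT:Chernoff}
If $X$ is binomial with mean $\sigma$, then
\[
\PP[X\le\sigma/2]\le e^{-\sigma/8},\qquad \PP[X\ge3\sigma/2]\le e^{-\sigma/12},\qquad \PP[X\ge2\sigma]\le e^{-\sigma/3}.
\]
\end{fact}

The next statement is the general Local Lemma~\cite[Lemma~5.1.1]{AS16} with weights $x_i=2\PP[A_i]$.

\begin{theorem}[Erd\H os--Lov\'asz~\cite{EL75}]\label{THM:LLL}
Let $A_1,\dots,A_m$ be events, where $A_i$ is determined by a nonempty subset $W_i$ of a family of independent random variables. Suppose that for every $i$,
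\[
\sum_{j\colon W_j\cap W_i\ne\emptyset}\PP[A_j]\le\frac14 .
\]
Then with positive probability none of the events occurs.
\end{theorem}

\subsection{A local lemma for symmetric events}

\begin{theorem}\label{THM:symmetric-LLL}
Let $F$, $\Delta$, $k$ and $L$ be as in Theorem~\ref{THM:general}. For each $e\in F$, let $B_e\subseteq\Omega^e$ be a symmetric set of measure at most
\[
\varepsilon\coloneqq\frac{1}{2\cdot10^5\,\Delta L^2(k+L)}.
\]
Then there is a map $\phi\colon V(F)\to\Omega$ with $\phi|_e\notin B_e$ for every $e\in F$.
\end{theorem}

Symmetry cannot be dropped. Take an edge $e$ and, for each $v\in e$, an edge $e_v$ with $e_v\cap e=\{v\}$, the edges $e_v$ being pairwise disjoint. This $r$-graph is linear, with $r^2$ vertices and maximum degree $2$. Let $\Omega=\{0,1\}$ and $\mu(1)=(\log r)/r$. Let $B_e$ be the event that $\phi$ vanishes on $e$, and let $B_{e_v}$ be the event $\phi(v)=1$. For $r\ge3$ each event has probability at most $(\log r)/r$, yet one of them always occurs.

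\subsection{Tur\'an densities}

A \emph{homomorphism} from $F$ to $\mathcal H$ is a map $V(F)\to V(\mathcal H)$ that sends edges to edges. We need a standard consequence of supersaturation. It is trivial for Steiner systems, since every homomorphism from a Steiner system is injective.

\begin{theorem}[{see~\cite[Section~2]{Kee11}}]\label{THM:hom}
The largest number of edges in an $n$-vertex $r$-graph that admits no homomorphism from $F$ is $(\pi(F)+o(1))\binom nr$.
\end{theorem}

Let $B\subseteq\Omega^r$ be symmetric. A map $\phi\colon V(F)\to\Omega$ \emph{avoids} $B$ if $\phi|_e\notin B$ for all $e\in F$. By symmetry, this does not depend on how the vertices of each edge are ordered.

\begin{lemma}\label{LEMMA:pattern}
If no map $V(F)\to\Omega$ avoids the symmetric set $B\subseteq\Omega^r$, then $\pi(F)\ge1-\mu^r(B)$.
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{LEMMA:pattern}]
Label $n$ vertices independently according to $\mu$, and take as edges the $r$-sets whose tuple of labels is not in $B$. A copy of $F$ would give a map avoiding $B$, so there is none. The expected number of edges is $(1-\mu^r(B))\binom nr$.
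\end{proof}

The case $p=2$ of the next lemma appears in~\cite{BCL22b}.

\begin{lemma}\label{LEMMA:lp}
For every $r$-graph $F$ and every $p\ge1$,
\[
1-\pi(F)\le1-(r-1)!\,\pi_{\ell_p}(F)\le p\,(1-\pi(F)).
\]
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{LEMMA:lp}]
For an $n$-vertex $r$-graph $\mathcal H$, the numbers $d_{\mathcal H}(T)/(n-r+1)$ lie in $[0,1]$ and have average $x\coloneqq|\mathcal H|/\binom nr$. The average of their $p$-th powers therefore lies in $[x^p,x]$. Hence $\pi(F)^p\le(r-1)!\,\pi_{\ell_p}(F)\le\pi(F)$. Finally, $\pi(F)^p\ge1-p(1-\pi(F))$ by Bernoulli's inequality.
\end{proof}

\subsection{Steiner systems}

\begin{fact}\label{FACT:Steiner}
Let $\mathcal S$ be a Steiner system $S(t,r,N)$ of degree $\Delta$, and put $\rho\coloneqq N/r$. Then
\[
\rho\le\Delta\le(t\rho)^{t-1}\qquad\text{and}\qquad N\le|\mathcal S|=\rho\Delta\le\Delta^2 .
\]
In particular, for fixed $t$, both $\Delta$ and $\rho$ tend to infinity with $N$, uniformly in $r$.
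\end{fact}

Indeed, $\Delta=\prod_{i=1}^{t-1}\frac{N-i}{r-i}$, and each factor lies in $[\rho,t\rho]$ because $r-i\ge r/t$. Double counting gives $|\mathcal S|=\rho\Delta$. The bound $|\mathcal S|\ge N$ is Fisher's inequality, which applies because $\mathcal S$ is a $2$-design with $r<N$.

\section{Dense hypergraphs without Steiner systems}\label{SEC:Construction}

This section supplies the lower bounds on Tur\'an densities.

\begin{theorem}\label{THM:construction}
For every $t\ge2$ there are $C_t$ and $N_t$ such that every Steiner system $\mathcal S=S(t,r,N)$ of degree $\Delta$ with $N\ge N_t$ satisfies $\pi(\mathcal S)\ge1-C_t(\log\log\Delta)/\Delta$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{THM:construction}]
By Fact~\ref{FACT:Steiner}, we may assume that $\Delta$ and $\rho=N/r$ are large in terms of $t$. Put
\[
\lambda_1\coloneqq8(t+3)\log\log\Delta,\qquad \lambda_2\coloneqq8\log\Delta,\qquad \sigma_i\coloneqq\min\{r,\lambda_i\}\quad(i=1,2),
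\]
\[
M_1\coloneqq\Big\lfloor\frac{\sigma_1\rho}{4t}\Big\rfloor,\qquad M_2\coloneqq\Delta^2,\qquad \gamma\coloneqq\frac{250(\log\Delta)^2}{\Delta}.
\]
Then $2t\le\lambda_1\le\lambda_2$, $\gamma<1$, and $\sigma_1\rho/(8t)\le M_1\le\Delta^2$.

Let $\Omega\coloneqq\{0,\dots,M_1\}\times\{0,\dots,M_2\}$. Under $\mu$ the two coordinates are independent. The $i$-th coordinate is nonzero with probability $\sigma_i/r$, and in that case it is uniform on $[M_i]$. Points of measure zero are discarded. A nonzero $i$-th coordinate is called an \emph{$i$-color}.

For a tuple in $\Omega^r$, let $X_i$ be the number of entries that have an $i$-color. Call the tuple \emph{sparse} if $X_1<\sigma_1/2$. Given a $t$-graph $\Gamma$ on $[M_2]$, let $B_\Gamma\subseteq\Omega^r$ be the symmetric set of tuples with at least one of the following properties.
\begin{enumerate}[(a)]
\item Some $t$ entries have the same $1$-color.
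\item Two entries have the same $2$-color, or $X_2<t$, or $X_2>2\lambda_2$.
\item The tuple is sparse, and the $2$-colors of some $t$ entries form an edge of $\Gamma$.
\end{enumerate}

\begin{claim}\label{CLAIM:measure}
If $|\Gamma|\le2\gamma M_2^t$, then $\mu^r(B_\Gamma)\le\big((8t^2)^{t-1}\lambda_1+4\big)/\Delta$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{CLAIM:measure}]
By Fact~\ref{FACT:Steiner}, property (a) has probability at most
\[
\binom rtM_1\Big(\frac{\sigma_1}{rM_1}\Big)^t\le\frac{\sigma_1^t}{M_1^{t-1}}\le\sigma_1\Big(\frac{8t}{\rho}\Big)^{t-1}\le\frac{(8t^2)^{t-1}\lambda_1}{\Delta}.
\]
If $\sigma_i=r$, then $X_i=r$ surely. Otherwise $X_i$ is binomial with mean $\lambda_i$. In both cases Fact~\ref{FACT:Chernoff} gives
\[
\PP[\text{sparse}]\le e^{-\lambda_1/8}=(\log\Delta)^{-t-3}
\qquad\text{and}\qquad
\PP\big[X_2\notin[t,2\lambda_2]\big]\le 2/\Delta .
\]
A repeated $2$-color has probability at most $\lambda_2^2/M_2\le1/\Delta$. So (b) has probability at most $3/\Delta$.

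Sparseness depends only on the first coordinates. Hence (c) has probability at most
\[
(\log\Delta)^{-t-3}\cdot r^t\,|\Gamma|\Big(\frac{\sigma_2}{rM_2}\Big)^t\le(\log\Delta)^{-t-3}\cdot2\gamma\lambda_2^t=\frac{500\cdot8^t}{\Delta\log\Delta}\le\frac1\Delta .
\]
Adding the three bounds proves the claim.
\end{proof}

Call $\phi\colon V(\mathcal S)\to\Omega$ \emph{admissible} if no edge of $\mathcal S$ has property (a) or (b) under $\phi$. This notion does not involve $\Gamma$.

\begin{claim}\label{CLAIM:admissible}
There are at most $\exp(120\rho(\log\Delta)^2)$ admissible maps. Under each of them, at least $\rho\Delta/2$ edges of $\mathcal S$ are sparse, and no $2$-color is used twice.
\end{claim}
\begin{proof}[Proof of Claim~\ref{CLAIM:admissible}]
Let $\phi$ be admissible, and let $A_i$ be the set of vertices that have an $i$-color. Every set of at most $t$ vertices lies in an edge. So each $1$-color is used at most $t-1$ times, and each $2$-color at most once. In particular $|A_1|\le\sigma_1\rho/4$, and
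\[
\sum_{e\in\mathcal S}|e\cap A_1|=|A_1|\Delta\le\frac{\sigma_1}{4}|\mathcal S| .
\]
Thus at least $|\mathcal S|/2=\rho\Delta/2$ edges are sparse. Similarly, $|A_2|\Delta\le2\lambda_2|\mathcal S|$, so $|A_2|\le2\lambda_2\rho$.

The map $\phi$ is determined by the set of triples $(v,i,x)$ such that $v$ has $i$-color $x$. This set has at most $3\lambda_2\rho$ members, chosen from at most $N(M_1+M_2)\le2\Delta^4$ candidates. Hence the number of admissible maps is at most
\[
(2\Delta^4+1)^{3\lambda_2\rho}\le\Delta^{15\lambda_2\rho}=\exp(120\rho(\log\Delta)^2). \qedhere
\]
\end{proof}

Now form $\Gamma$ by including each $t$-subset of $[M_2]$ independently with probability $\gamma$. Fix an admissible map $\phi$. In each sparse edge choose $t$ vertices that have $2$-colors, which is possible because (b) fails. The chosen $t$-sets are distinct, since a $t$-set lies in only one edge. By Claim~\ref{CLAIM:admissible}, their sets of $2$-colors are distinct $t$-subsets of $[M_2]$. If $\phi$ avoids $B_\Gamma$, then none of these belongs to $\Gamma$. This has probability at most
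\[
(1-\gamma)^{\rho\Delta/2}\le\exp(-125\rho(\log\Delta)^2).
\]
Only admissible maps can avoid $B_\Gamma$. So the probability that some map avoids $B_\Gamma$ is at most $\exp(-5\rho(\log\Delta)^2)<1/2$. By Markov's inequality, $|\Gamma|\le2\gamma M_2^t$ with probability at least $1/2$. Hence there is a $\Gamma$ of this size for which no map avoids $B_\Gamma$. The theorem follows from Lemma~\ref{LEMMA:pattern} and Claim~\ref{CLAIM:measure}.
\end{proof}

\section{Proofs of Theorems~\ref{THM:planes},~\ref{THM:general} and~\ref{THM:Steiner}}\label{SEC:Main-proofs}

Here we assume Theorem~\ref{THM:symmetric-LLL}, which is proved in the next section.

\begin{proof}[Proof of Theorem~\ref{THM:general}]
Let $\varepsilon$ be as in Theorem~\ref{THM:symmetric-LLL}, and let $\mathcal H$ be an $n$-vertex $r$-graph that admits no homomorphism from $F$. Take $\Omega=V(\mathcal H)$ with the uniform measure. Let $B$ be the set of $r$-tuples whose entries do not form an edge of $\mathcal H$, including all tuples with a repeated entry. Then $B$ is symmetric and $\mu^r(B)=1-r!\,|\mathcal H|/n^r$.

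A map avoiding $B$ is a homomorphism, so Theorem~\ref{THM:symmetric-LLL} forces $\mu^r(B)>\varepsilon$. Thus $|\mathcal H|<(1-\varepsilon)n^r/r!$, and Theorem~\ref{THM:hom} gives $\pi(F)\le1-\varepsilon$.

If $F$ is linear, then we may take $k=1$. Moreover $|F|\le\binom{v(F)}2$, so $1<L\le2\log v(F)$. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:Steiner}]
Two edges of $\mathcal S$ share at most $t-1$ vertices, and $\log(N+|\mathcal S|)\le3\log\Delta$ by Fact~\ref{FACT:Steiner}. So the first inequality follows from Theorem~\ref{THM:general} with $k=t-1$. The other two follow from Lemma~\ref{LEMMA:lp} and Theorem~\ref{THM:construction}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:planes}]
A projective plane of order $q$ is an $S(2,q+1,q^2+q+1)$ of degree $q+1$. Theorem~\ref{THM:general} gives the upper bound for all $q$. Theorem~\ref{THM:construction} gives the lower bound for large $q$, and increasing $C$ makes that bound trivial for the remaining $q\ge3$.
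\end{proof}

\section{Proof of Theorem~\ref{THM:symmetric-LLL}}\label{SEC:LLL}

\subsection{Preparations}

The first lemma is the only place where symmetry is used. It bounds the effect of revealing one coordinate of a symmetric function.

\begin{lemma}\label{LEMMA:entropy}
Let $\varepsilon>0$, and let $f\colon\Omega^m\to[\varepsilon,1]$ be symmetric. For $x\in\Omega$, put $Y(x)\coloneqq\E[f\mid x_1=x]/\E f$. Then $\E Y=1$ and
\[
\E[Y\log Y]\le\frac{\log(1/\varepsilon)}{m}.
\]
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{LEMMA:entropy}]
The first assertion is clear. Let $\nu$ be the probability measure on $\Omega^m$ with density $f/\E f$ with respect to $\mu^m$. By symmetry, all its one-dimensional marginals equal the measure $\nu_1$ with density $Y$ with respect to $\mu$. Write $D(\cdot\,\|\,\cdot)$ for relative entropy, which is nonnegative. Since $f/\E f\le1/\varepsilon$, we have
\[
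\log(1/\varepsilon)\ge D(\nu\,\|\,\mu^m)=D(\nu\,\|\,\nu_1^m)+m\,D(\nu_1\,\|\,\mu)\ge m\,\E[Y\log Y]. \qedhere
\]
\end{proof}

The next lemma bounds the extent to which one such variable can be large while another is small.

\begin{lemma}\label{LEMMA:conflict}
Let $Y,Y'$ be positive random variables on $(\Omega,\mu)$ with mean $1$. If $\E[Y\log Y]\le\eta$ and $\E[Y'\log Y']\le\eta$, then
\[
\E\big[(Y-1)^+(Y'-1)^-\big]\le3\eta .
\]
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{LEMMA:conflict}]
Let $h(y)\coloneqq y\log y-y+1\ge0$, so that $\E h(Y)\le\eta$ and $\E h(Y')\le\eta$. For fixed $z$, the function $yz-h(y)$ is largest at $y=e^z$. Hence
\[
(y-1)z\le h(y)+e^z-1-z .
\]
For $z\in[0,1)$ we have $e^z-1-z\le z^2\le2h(1-z)$, where the last step holds because $h(1)=h'(1)=0$ and $h''\ge1$ on $(0,1]$. Taking $y=Y$ and $z=1-Y'$ shows that
\[
(Y-1)^+(Y'-1)^-\le h(Y)+2h(Y')
\]
whenever the left-hand side is nonzero. The inequality is trivial otherwise. Now take expectations.
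\end{proof}

We come to the key step. It produces one distribution $\nu$ that controls all weighted sums of the given increments at once. The error consists only of interactions between \emph{distinct} indices.

\begin{lemma}\label{LEMMA:tilt}
Let $I$ be a finite set. For $i\in I$, let $a_i\ge0$, and let $Y_i$ be a positive random variable on $(\Omega,\mu)$ with $\E Y_i=1$ and $\E[Y_i\log Y_i]\le\eta$. Put $u_i\coloneqq a_i(Y_i-1)$ and $a\coloneqq\sum_ia_i$, and suppose that $6\eta a^2\le1$. Then there is a probability measure $\nu$ on $\Omega$ such that for every $\lambda\in[0,1]^I$,
\[
\E_\nu\exp\Big(\sum_i\lambda_iu_i\Big)\le\exp\Big(12\eta\sum_i\lambda_ia_i(a-a_i)\Big).
\]
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{LEMMA:tilt}]
Expectations without a subscript refer to $\mu$. Put
\[
P\coloneqq\sum_iu_i^+,\qquad Q\coloneqq\sum_iu_i^-,\qquad P_\lambda\coloneqq\sum_i\lambda_iu_i^+,\qquad Q_\lambda\coloneqq\sum_i\lambda_iu_i^-,
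\]
and $R_\lambda\coloneqq\sum_i\lambda_ia_i(a-a_i)$. Since $\E u_i=0$, we have $\E P=\E Q$ and $\E P_\lambda=\E Q_\lambda$. Since $u_i^+u_i^-=0$, Lemma~\ref{LEMMA:conflict} gives
\begin{align}\label{equ:cross}
\E[P_\lambda Q]\le3\eta R_\lambda,\qquad \E[Q_\lambda P]\le3\eta R_\lambda,\qquad \E[PQ]\le3\eta a^2\le\tfrac12 .
\end{align}
Let $g\coloneqq(1+Q)e^{-P}$, and let $\nu$ have density $g/\E g$ with respect to $\mu$. Note that $\nu$ does not depend on $\lambda$, and that
\begin{align}\label{equ:normalization}
\E g\ge\E[(1+Q)(1-P)]=1-\E[PQ]\ge\tfrac12 .
\end{align}

We have the identity
\[
e^{P_\lambda-Q_\lambda}-1=e^{-Q_\lambda}(e^{P_\lambda}-1)-(1-e^{-Q_\lambda}).
\]
As $P_\lambda\le P$, its first term satisfies
\[
g\,e^{-Q_\lambda}(e^{P_\lambda}-1)\le(1+Q)(1-e^{-P_\lambda})\le(1+Q)P_\lambda .
\]
As $Q_\lambda\le Q$, and $(1+x)(1-e^{-x})\ge x$ for $x\ge0$, its second term satisfies
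\[
g\,(1-e^{-Q_\lambda})\ge e^{-P}Q_\lambda\ge(1-P)Q_\lambda .
\]
Therefore, at every point of $\Omega$,
\[
g\,(e^{P_\lambda-Q_\lambda}-1)\le P_\lambda-Q_\lambda+P_\lambda Q+Q_\lambda P .
\]
By~\eqref{equ:cross}, the right-hand side has mean at most $6\eta R_\lambda$. Dividing by $\E g$ and using~\eqref{equ:normalization}, we obtain
\[
\E_\nu\, e^{P_\lambda-Q_\lambda}\le1+12\eta R_\lambda\le\exp(12\eta R_\lambda). \qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{THM:symmetric-LLL}}

\begin{proof}[Proof of Theorem~\ref{THM:symmetric-LLL}]
Let $V\coloneqq V(F)$, and note that $L\ge\log3>1$. Put
\[
s\coloneqq2000L^2(k+L),\qquad\text{so that}\qquad \varepsilon=\frac1{100\Delta s}.
\]
Each edge meets at most $r\Delta$ edges, itself included. So if $r<s$, then Theorem~\ref{THM:LLL} applies directly. Assume from now on that $r\ge s$. Then $e^L\ge v(F)\ge s\ge2000$, and therefore
\begin{align}\label{equ:log-eps}
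1/\varepsilon\le100\,|F|\,v(F)\le25e^{2L}\le e^{3L}.
\end{align}

\medskip\noindent\textbf{Step 1: Ordering the vertices.}
Let $r_j\coloneqq r/2^j$, and let $J\ge0$ be the integer with $s\le r_J<2s$. Then $J\le\log_2r\le3L/2$.

\begin{claim}\label{CLAIM:nested}
There are sets $V=U_0\supseteq U_1\supseteq\dots\supseteq U_J$ such that $r_j/2\le|e\cap U_j|\le3r_j/2$ for all $e\in F$ and $0\le j\le J$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{CLAIM:nested}]
Obtain $U_{j+1}$ by keeping each vertex of $U_j$ independently with probability $1/2$. Then $|e\cap U_j|$ is binomial with mean $r_j\ge s$. By Fact~\ref{FACT:Chernoff}, the probability that some inequality fails is at most $|F|\,J\cdot2e^{-s/12}\le2e^{2L-s/12}<1$.
\end{proof}

List $V\setminus U_J$ as $v_1,\dots,v_T$, taking first the vertices of $U_0\setminus U_1$, then those of $U_1\setminus U_2$, and so on. For $v_i\in U_j\setminus U_{j+1}$ put $\eta_i\coloneqq12L/r_j$, and let $\eta\coloneqq6L/s$. Since $r_j\ge2s$ for $j<J$, Claim~\ref{CLAIM:nested} gives
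\begin{align}\label{equ:eta}
\eta_i\le\eta\quad\text{for all }i,\qquad\text{and}\qquad \sum_{i\colon v_i\in e}\eta_i\le18LJ\le27L^2\quad\text{for all }e\in F.
\end{align}
If $v_i\in U_j\setminus U_{j+1}$, then every edge has at least $r_{j+1}/2=r_j/4$ vertices in $U_{j+1}$. Hence
\begin{align}\label{equ:free}
|e\setminus\{v_1,\dots,v_{i-1}\}|\ge3L/\eta_i\qquad\text{for all }e\in F\text{ and }i\in[T].
\end{align}

\medskip\noindent\textbf{Step 2: The potential.}
We shall choose $\phi(v_1),\dots,\phi(v_T)$ in turn. For $e\in F$, let $f_e\colon\Omega^e\to[\varepsilon,1]$ be equal to $1$ on $B_e$ and to $\varepsilon$ elsewhere. Once the first $i$ values are chosen, put
\[
a_e(i)\coloneqq32L\cdot\E\big[f_e\mid\phi(v_1),\dots,\phi(v_i)\big],
\]
where the remaining values are independent with distribution $\mu$. Thus $a_e(0)\le64L\varepsilon$, and $a_e(i)=a_e(i-1)$ unless $v_i\in e$.

To absorb the error in Lemma~\ref{LEMMA:tilt}, we discount these quantities. Put
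\[
\delta_e(i)\coloneqq12\eta_i\sum_{e'\ni v_i,\ e'\ne e}a_{e'}(i-1)\quad\text{if }v_i\in e,\qquad \delta_e(i)\coloneqq0\quad\text{otherwise},
\]
and
\[
\theta_e(i)\coloneqq\prod_{\tau=1}^{i}\frac1{1+\delta_e(\tau)},\qquad b_e(i)\coloneqq\theta_e(i)\,a_e(i).
\]
The factor $\theta_e(i)\in(0,1]$ is nonincreasing in $i$, and it is known before $\phi(v_i)$ is chosen.

A \emph{test} is a quantity of the form
\[
X(i)=\sum_{e\in F}\sum_{\tau=0}^{T}\kappa_{e,\tau}\,b_e(\min\{i,\tau\}),
\]
where the $\kappa_{e,\tau}\ge0$ are fixed numbers with $\sum_\tau\kappa_{e,\tau}\le1$ for each $e$. We use one test for each vertex $v$ and two for each edge $e$:
\begin{align*}
X_v(i)&\coloneqq\sum_{e'\ni v}b_{e'}(i),\\
X_e(i)&\coloneqq\sum_{\tau\colon v_\tau\in e}\frac{\eta_\tau}{k\eta}\sum_{e'\ni v_\tau,\ e'\ne e}b_{e'}(\min\{i,\tau-1\}),\\
X'_e(i)&\coloneqq\sum_{e'\colon e'\cap e\cap U_J\ne\emptyset}b_{e'}(i).
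\end{align*}
The quantity $X_e$ is a test because $\eta_\tau\le\eta$ and $|e\cap e'|\le k$ for $e'\ne e$. By~\eqref{equ:eta} and the bound $|e\cap U_J|<3s$, the initial values satisfy
\begin{align}\label{equ:initial}
X_v(0)\le64L\varepsilon\Delta\le L,\qquad
X_e(0)\le\frac{1728\,\varepsilon\Delta L^3}{k\eta},\qquad
X'_e(0)\le192\,s\,\varepsilon\Delta L\le2L.
\end{align}
Define
\[
\Phi(i)\coloneqq\sum_X\exp\big(X(i)-X(0)\big),
\]
where the sum runs over these $v(F)+2|F|$ tests. Then $\Phi(0)\le e^{2L}$. Whenever $\Phi(i)\le e^{2L}$, each of our tests satisfies
\begin{align}\label{equ:test-bound}
X(i)\le X(0)+2L.
\end{align}

\medskip\noindent\textbf{Step 3: Choosing the values outside $U_J$.}

\begin{claim}\label{CLAIM:induction}
The values $\phi(v_1),\dots,\phi(v_T)$ can be chosen so that, for all $0\le i\le T$, we have $\Phi(i)\le e^{2L}$ and $\theta_e(i)\ge1/2$ for every $e\in F$.
\end{claim}
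\begin{proof}[Proof of Claim~\ref{CLAIM:induction}]
Both statements hold for $i=0$. Suppose that they hold up to time $i-1$. Then $a_e(\tau)\le2b_e(\tau)$ for all $e$ and all $\tau\le i-1$.

We first check the discount factors. By~\eqref{equ:initial} and~\eqref{equ:test-bound}, every edge $e$ satisfies
\[
\sum_{\tau=1}^{i}\delta_e(\tau)\le24k\eta\,X_e(i-1)\le41472\,\varepsilon\Delta L^3+\frac{288kL^2}{s}\le\frac{41472}{2\cdot10^5}+\frac{288}{2000}<\log2 .
\]
Hence $\theta_e(i)\ge\exp\big(-\sum_{\tau\le i}\delta_e(\tau)\big)\ge1/2$.

We now choose $\phi(v_i)$. Let $I$ be the set of edges containing $v_i$. For $e\in I$, write $a_e\coloneqq a_e(i-1)$, and let $Y_e(x)$ be the value of $a_e(i)/a_e$ when $\phi(v_i)=x$. With the earlier values fixed, $f_e$ is a symmetric function of the remaining coordinates of $e$. So Lemma~\ref{LEMMA:entropy}, together with~\eqref{equ:log-eps} and~\eqref{equ:free}, gives
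\[
\E Y_e=1\qquad\text{and}\qquad\E[Y_e\log Y_e]\le\eta_i .
\]
By~\eqref{equ:initial} and~\eqref{equ:test-bound}, the sum $a\coloneqq\sum_{e\in I}a_e$ is at most $2X_{v_i}(i-1)\le6L$. Thus
\[
6\eta_ia^2\le1296L^3/s\le1 .
\]
Let $\nu$ be the measure given by Lemma~\ref{LEMMA:tilt}, with $\eta_i$ in the role of $\eta$ and with $u_e=a_e(Y_e-1)$.

For $e\notin I$ we have $b_e(i)=b_e(i-1)$. For $e\in I$ we have $\theta_e(i-1)=(1+\delta_e(i))\theta_e(i)$ and $\delta_e(i)=12\eta_i(a-a_e)$, so
\[
b_e(i)-b_e(i-1)=\theta_e(i)\big(u_e-12\eta_i\,a_e(a-a_e)\big).
\]
Given a test $X$, put $\lambda_e\coloneqq\theta_e(i)\sum_{\tau\ge i}\kappa_{e,\tau}$. These numbers lie in $[0,1]$ and do not depend on $\phi(v_i)$. We obtain
\[
X(i)-X(i-1)=\sum_{e\in I}\lambda_eu_e-12\eta_i\sum_{e\in I}\lambda_ea_e(a-a_e).
\]
If $\phi(v_i)$ is drawn from $\nu$, then Lemma~\ref{LEMMA:tilt} gives $\E_\nu\exp(X(i)-X(i-1))\le1$. The measure $\nu$ is the same for all tests, so $\E_\nu\Phi(i)\le\Phi(i-1)$. Hence some value of $\phi(v_i)$ gives $\Phi(i)\le\Phi(i-1)\le e^{2L}$.
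\end{proof}

\medskip\noindent\textbf{Step 4: Choosing the values on $U_J$.}
Fix the values given by Claim~\ref{CLAIM:induction}, and choose the values on $U_J$ independently according to $\mu$. Let $A_e$ be the event that $\phi|_e\in B_e$. It is determined by the variables in the nonempty set $e\cap U_J$, and
\[
\PP[A_e]\le\frac{a_e(T)}{32L}\le\frac{b_e(T)}{16L}.
\]
By~\eqref{equ:initial} and~\eqref{equ:test-bound}, every $e\in F$ satisfies
\[
\sum_{e'\colon e'\cap e\cap U_J\ne\emptyset}\PP[A_{e'}]\le\frac{X'_e(T)}{16L}\le\frac{4L}{16L}=\frac14 .
\]
By Theorem~\ref{THM:LLL}, there is an outcome in which no $A_e$ occurs. This gives the required map $\phi$.
\end{proof}

\section{Concluding remarks}\label{SEC:Remarks}

The two bounds on $1-\pi(\Pi)$ in Theorem~\ref{THM:planes} differ by a factor of order $(\log q)^3\log\log q$. They do not determine the Tur\'an density of any particular plane. The three logarithms come from the union bound over tests, the entropy bound in Lemma~\ref{LEMMA:entropy}, and the number of sets $U_j$.

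\begin{problem}
Determine the order of magnitude of $q\,(1-\pi(\PG(2,q)))$. Does it tend to infinity?
\end{problem}

Theorem~\ref{THM:general} depends on the size of $F$ and on the intersections of its edges. We do not know whether either dependence is needed. De Caen~\cite{dC83} proved that $\pi(F)\le1-1/\Delta(F)$ for complete hypergraphs, and Sidorenko's inequality gives a bound of the same order whenever some vertex lies in a fixed proportion of the edges. This suggests the following question, which we cannot answer even for linear hypergraphs.

\begin{problem}
Is there an absolute constant $c>0$ such that $\pi(F)\le1-c/\Delta(F)$ for every $r\ge2$ and every $r$-graph $F$ with at least one edge?
\end{problem}

\end{document}
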